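\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\providecommand{\C}{}
\renewcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Fine distribution and range of Kaneko's val function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsusaka showed that the normalized cycle integrals of a weakly holomorphic modular function concentrate at one point when closed geodesics are ordered by length. For every nonconstant such function, we prove that the fluctuations about this point follow a nondegenerate Gaussian law in the plane, that the values are dense in a compact convex set, and that they satisfy a large deviation principle on all of this set. We also give an asymptotic formula for the number of values near each interior point. For the $j$-function we prove Kaneko's conjecture that all imaginary parts lie in $(-1,1)$, and we show unconditionally that almost all values are nonreal. The proofs rest on a period function attached to the modular function, on transfer operators, and on three exact values of the period function of $j$.
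\end{abstract}

\maketitle

\section{Introduction}

For a hyperbolic element $\gamma$ of $\Gamma=\mathrm{PSL}_2(\Z)$, let $C_\gamma$ be its closed geodesic on the modular surface and let $\ell(\gamma)$ be the length of $C_\gamma$. For $f$ in the space $M_0^!(\Gamma)$ of weakly holomorphic modular functions, put
\[
I_f(\gamma)=\int_{C_\gamma}f(\tau)\frac{|\dd\tau|}{\Im\tau},\qquad
\val_f(\gamma)=\frac{I_f(\gamma)}{\ell(\gamma)}.
\]
Kaneko~\cite{Kan} proposed $\val=\val_j$ as the value of $j=q^{-1}+744+196884q+\cdots$ at the fixed points of $\gamma$. His computations led him to three problems.
\begin{enumerate}
\item[(i)] Show that $\Re\val$ ranges between $706.3248\ldots$, the value at the golden ratio, and $744$.
\item[(ii)] Relate $\val(\gamma)$ to the Diophantine properties of the fixed points.
\item[(iii)] Show that $|\Im\val(\gamma)|<1$, and find the distribution of the imaginary parts.
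\end{enumerate}
Problem (i) was settled by Bengoechea--Imamo\={g}lu~\cite{BI20} and Bengoechea--Herrero--Imamo\={g}lu~\cite{BHI2}. For (ii), see also~\cite{BI19,BHI1}. Bengoechea~\cite{Ben} bounded the imaginary parts on Markov geodesics, but the bound in (iii) is left open in~\cite{BHI2,Mat}.

Let $\Pi$ be the set of primitive hyperbolic conjugacy classes, and let $\Pi(L)$ consist of those of length at most $L$. The prime geodesic theorem gives $\#\Pi(L)\sim e^L/L$ (see~\cite{Sar}). Put
\[
\alpha_f=\frac3\pi\int_{\pi/3}^{2\pi/3}f(e^{it})\,\dd t .
\]
This is the constant term of $fE_2$ by~\cite[Proposition~3]{KZ}, so $\alpha_j=720$. Averages over classes of a given discriminant were studied in~\cite{DFI,Mas}. For individual values, Matsusaka~\cite{Mat} proved that
\begin{equation}\label{eq:Mat}
\#\{[\gamma]\in\Pi(L):|\val_f(\gamma)-\alpha_f|\ge\varepsilon\}=o(\#\Pi(L))\qquad\text{for every }\varepsilon>0.
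\end{equation}
Our main theorem determines the scale and shape of this concentration, and counts the exceptions throughout the range of $\val_f$.

We identify $\C$ with $\R^2$ and write $\xi\cdot z$ for the Euclidean product. Let $n_Q$ be the density of the centered Gaussian law on $\R^2$ with covariance matrix $Q$. Let $K_f$ be the closure of $\{\val_f(\gamma):[\gamma]\in\Pi\}$.

\begin{theorem}\label{thm:main}
Let $f\in M_0^!(\Gamma)$ be nonconstant. Then $K_f$ is compact and convex, and $\alpha_f$ is an interior point. There is a concave, upper semicontinuous function $h=h_f\colon K_f\to[0,1]$ that takes the value $1$ exactly at $\alpha_f$. In the interior of $K_f$ it is positive and real analytic, and $Q_z=-(\nabla^2h(z))^{-1}$ is positive definite. The following hold as $L\to\infty$.
\begin{enumerate}
\item[(a)] For $[\gamma]$ chosen uniformly in $\Pi(L)$, the law of $\sqrt L\,(\val_f(\gamma)-\alpha_f)$ converges to the law with density $n_{Q_{\alpha_f}}$.
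\item[(b)] For every $E\subset\C$, with interior $E^\circ$ and closure $\overline E$, all limit points of
\[
\frac1L\log\#\{[\gamma]\in\Pi(L):\val_f(\gamma)\in E\}
\]
lie between $\sup_{E^\circ\cap K_f}h$ and $\sup_{\overline E\cap K_f}h$, where $\sup\emptyset=-\infty$.
\item[(c)] Let $z$ be an interior point of $K_f$, put $\xi=-\nabla h(z)$, and let $\calD\subset\C$ be a bounded Borel set whose boundary has measure zero. Then, uniformly in $v\in\C$,
\begin{multline*}
\#\{[\gamma]\in\Pi(L):\ell(\gamma)(\val_f(\gamma)-z)\in v+\calD\}\\
=\frac{e^{h(z)L-\xi\cdot v}}{h(z)L^2}\left(n_{Q_z}\Bigl(\frac v{\sqrt L}\Bigr)\int_{\calD}e^{-\xi\cdot u}\,\dd u+o(1)\right).
\end{multline*}
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:Mat} holds with a power saving, and the best exponent can be identified.

\begin{corollary}\label{cor:exponent}
For $\varepsilon>0$, put $\delta_f(\varepsilon)=\sup\{h_f(z):z\in K_f,\ |z-\alpha_f|\ge\varepsilon\}$. Then $\delta_f(\varepsilon)<1$, and
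\[
\limsup_{L\to\infty}\frac1L\log\#\{[\gamma]\in\Pi(L):|\val_f(\gamma)-\alpha_f|\ge\varepsilon\}\le\delta_f(\varepsilon).
\]
For all but countably many $\varepsilon$, the limit exists and equals $\delta_f(\varepsilon)$. Moreover, $\delta_j(\varepsilon)\ge1-\varepsilon/48$ for $\varepsilon\le24$.
\end{corollary}

For compact hyperbolic flows, results of the type of Theorem~\ref{thm:main} are due to Lalley~\cite{Lal} and Babillot--Ledrappier~\cite{BL}, and our Fourier analysis follows theirs. For countable alphabets, Cesaratto--Vall\'ee~\cite{CV} proved a Gaussian law for sums of digit costs over quadratic irrationals, Takahasi~\cite{Tak} proved large deviation principles, and Kao--Martone~\cite{KM} counted periodic orbits with respect to two potentials. Here we must deal with the exponential growth of $f$ at the cusp, show that the cusp causes no phase transition, and show that $(\ell,\Re I_f,\Im I_f)$ satisfies no lattice relation.

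Theorem~\ref{thm:main} answers the distribution question in (iii). Our second theorem proves the conjectured bound.

\begin{theorem}\label{thm:Kaneko}
We have $0.9<\sup_{[\gamma]\in\Pi}|\Im\val(\gamma)|<1$.
\end{theorem}

Kaneko and Shigeki conjectured that $\val(\gamma)$ is real only when a symmetry of $\gamma$ forces this; see~\cite[Section~1]{Mat}. Under that hypothesis, Matsusaka showed that the nonreal values also concentrate at $720$. The hypothesis can be dropped.

\begin{corollary}\label{cor:nonreal}
The set $\Pi_{\mathrm{nr}}(L)=\{[\gamma]\in\Pi(L):\val(\gamma)\notin\R\}$ satisfies $\#\Pi_{\mathrm{nr}}(L)\sim\#\Pi(L)$. On $\Pi_{\mathrm{nr}}(L)$, the real and imaginary parts of $\sqrt L\,(\val(\gamma)-720)$ converge in law to independent centered Gaussians with positive variances.
\end{corollary}

We do not prove the Kaneko--Shigeki conjecture itself, and we do not determine the supremum in Theorem~\ref{thm:Kaneko}.

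In Section~\ref{sec:period} we express $I_f$ through a bounded period function and exclude lattice relations. Section~\ref{sec:transfer} introduces the transfer operators and a Dirichlet series, whose continuation is established in Appendix~\ref{app}. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}. Section~\ref{sec:imag} proves Theorem~\ref{thm:Kaneko} and uses only Section~\ref{sec:decomp}.

\section{A period function for cycle integrals}\label{sec:period}

Adding a constant to $f$ translates all values of $\val_f$. In Sections~\ref{sec:period}--\ref{sec:proof} we therefore assume that $f\neq0$ has constant term $0$.

\subsection{Bengoechea--Imamo\={g}lu's decomposition formula}\label{sec:decomp}

Put $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $V=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Every hyperbolic class contains a word
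\[
\gamma=T^{a_1}V^{a_2}\cdots T^{a_{N-1}}V^{a_N}\qquad(N\text{ even},\ a_k\ge1).
\]
The word is unique up to a cyclic shift by an even number of digits, and $\gamma$ is primitive exactly when the word is not a repetition. Read indices modulo $N$, and put
\[
x_k=[a_k;a_{k+1},a_{k+2},\ldots]=a_k+u_k,\qquad x_k^*=[a_k;a_{k-1},a_{k-2},\ldots]=a_k+y_k.
\]
Thus $u_k=1/x_{k+1}$ and $y_k=1/x^*_{k-1}$. By~\cite[Proposition~3.2(i)]{BHI2},
\begin{equation}\label{eq:length}
\ell(\gamma)=2\sum_{k=1}^N\log x_k=2\sum_{k=1}^N\log x_k^*.
\end{equation}
Let $\rho=e^{2\pi i/3}$, let $\calA$ be the arc of the unit circle from $\rho+1$ to $\rho$, and put
\[
g(x)=\int_{\calA}\frac{f(z)}{z-x}\,\dd z\qquad(x\in\R).
\]
The decomposition formula of~\cite[Lemma~4.1]{BI20}, in the form of~\cite[Remark~2.4 and Lemma~2.5]{BHI1}, states that
\begin{equation}\label{eq:BI}
I_f(\gamma)=\sum_{k=1}^N\sum_{m=1}^{a_k}\Bigl(g\bigl((m+u_k)^{\epsilon_k}\bigr)-g\bigl(-(a_k-m+y_k)^{\epsilon_k}\bigr)\Bigr),\qquad\epsilon_k=(-1)^{k-1}.
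\end{equation}

Replacing $\calA$ by the horizontal segment with the same endpoints extends $g$ holomorphically to the complement of that segment. Since $f$ has constant term $0$, we have $g(x)=O(|x|^{-2})$ at infinity. Define
\[
g_\pm(x)=\pm g(\pm x),\qquad G_\pm(x)=\sum_{m\ge1}g_\pm(x+m),\qquad\Omega_\pm(x)=G_\mp(1/x)-G_\pm(x).
\]
By periodicity of $f$,
\begin{equation}\label{eq:G}
G_+(x)=\int_\rho^{\rho-\infty}\frac{f(z)}{z-x}\,\dd z,
\end{equation}
taken along the horizontal ray $\Lambda=\rho-[0,\infty)$. The function $G_+$ is holomorphic off $\Lambda$ and bounded on every set at positive distance from $\Lambda$. The same holds for $G_-$ with the conjugate ray $\overline\Lambda$. Hence $\Omega_\pm$ is bounded and holomorphic on $\Re x>0$, and $\Omega_\pm'(x)=O(x^{-2})$ for real $x\ge1$. These functions are analogues of the period functions of Lewis--Zagier~\cite{LZ}.

\begin{proposition}\label{prop:Omega}
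We have $I_f(\gamma)=\sum_{k=1}^N\bigl(\Omega_{\epsilon_k}(x_k)+\Omega_{-\epsilon_k}(x_k^*)\bigr)$.
\end{proposition}

\begin{proof}
The substitution $z\mapsto-1/z$ reverses $\calA$ and gives
\begin{equation}\label{eq:S}
g(x)+g(-1/x)=g(0),\qquad\text{that is,}\qquad g_\pm(1/x)=g_\mp(x)\pm g(0).
\end{equation}
So the summand in \eqref{eq:BI} equals $g_{\epsilon_k}(m+u_k)+g_{-\epsilon_k}(a_k-m+y_k)$. For $m=a_k$, the second term is $g_{-\epsilon_{k-1}}(a_{k-1}+y_{k-1})-\epsilon_kg(0)$. We move it to the index $k-1$. The constants cancel, and
\begin{align*}
I_f(\gamma)&=\sum_k\sum_{m=1}^{a_k}\bigl(g_{\epsilon_k}(m+u_k)+g_{-\epsilon_k}(m+y_k)\bigr)\\
&=\sum_k\bigl(G_{\epsilon_k}(u_k)-G_{\epsilon_k}(x_k)+G_{-\epsilon_k}(y_k)-G_{-\epsilon_k}(x_k^*)\bigr).
\end{align*}
Now substitute $u_k=1/x_{k+1}$ and $y_k=1/x_{k-1}^*$, and shift the indices.
\end{proof}

\subsection{Absence of lattice relations}

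\begin{lemma}\label{lem:lattice}
Let $t\in\R$ and $\theta\in\C$. If the numbers $t\ell(\gamma)+\theta\cdot I_f(\gamma)$, for all words with $N=4$, lie in one coset of $2\pi\Z$, then $t=0$ and $\theta=0$.
\end{lemma}

\begin{proof}
Put $\omega_\pm=\theta\cdot\Omega_\pm$ on $[1,\infty]$. Consider the digits $(a,b,n,n)$ as $n\to\infty$. Then $\ell(\gamma)-4\log n$ converges, and $\theta\cdot I_f(\gamma)$ tends to $F(a,b)+2\omega_+(\infty)+2\omega_-(\infty)$, where
\[
F(a,b)=\omega_+(a+1/b)+\omega_-(a)+\omega_-(b)+\omega_+(b+1/a).
\]
A sequence in a coset of $2\pi\Z$ whose increments tend to $0$ is eventually constant. Therefore $t=0$, and all $F(a,b)$ lie in one coset.

Since $F(a,b)$ converges as $a,b\to\infty$, it is constant for large $a$ and $b$. Letting $b\to\infty$ gives $\omega_+(a)+\omega_-(a)=\omega_+(\infty)+\omega_-(\infty)$ for large $a$. It follows that
\[
\omega_+(a+1/b)-\omega_+(a)=\omega_+(b)-\omega_+(b+1/a)=O(b^{-2}),
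\]
so $\omega_+'(a)=0$ for all large integers $a$. The function $2\omega_+$ is the restriction of $\overline\theta\,\Omega_+(x)+\theta\,\overline{\Omega_+(\overline x)}$. Its derivative is bounded and holomorphic on $\Re x>1$, and its zeros violate the Blaschke condition. Hence, for a constant $C$,
\begin{equation}\label{eq:reflect}
\overline\theta\,\Omega_+(x)=C-\theta\,\overline{\Omega_+(\overline x)}\qquad(\Re x>0).
\end{equation}

The right-hand side is bounded and holomorphic on the whole upper half-plane. Continue the left-hand side from $1+2i$ horizontally to $-2+2i$, and then vertically towards $-2$. On this path $|1/x|\le1/2$, so $G_-(1/x)$ stays bounded and holomorphic. The path crosses $\Lambda$ once, and by \eqref{eq:G} the function $G_+$ acquires the term $\pm2\pi if(x)$. If $\theta\ne0$, then \eqref{eq:reflect} shows that $f(-2+iy)=f(i/y)$ is bounded as $y\to0$. Then $f$ is constant, hence zero, which is a contradiction.
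\end{proof}

\section{Transfer operators and the pressure}\label{sec:transfer}

\subsection{A one-sided observable}

Let $\Sigma=(\N^2)^{\N}$, with shift $\sigma$. Two sequences with exactly $n$ common initial letters are at distance $2^{-n}$. Let $\calB$ be the Banach space of bounded Lipschitz functions on $\Sigma$, and write $S_n\varphi=\sum_{i<n}\varphi\circ\sigma^i$.

A point $\omega=((a_1,a_2),(a_3,a_4),\ldots)$ determines $x_1$ and $x_2$ as above. If $\sigma^n\omega=\omega$, it also determines a word $\gamma_\omega$ with $N=2n$. This identifies the periodic orbits of $\sigma$ with $\Pi$. Put $\tau(\omega)=2\log(x_1x_2)$. This function is uniformly Lipschitz on the cylinders of length one, exceeds $2\log2$, and equals $2\log(a_1a_2)+O(1)$.

\begin{lemma}\label{lem:onesided}
There is $\psi\in\calB$ such that $S_n\tau(\omega)=\ell(\gamma_\omega)$ and $S_n\psi(\omega)=I_f(\gamma_\omega)$ whenever $\sigma^n\omega=\omega$.
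\end{lemma}

\begin{proof}
The first identity is \eqref{eq:length}. For the second we use Sinai's construction; see~\cite[Chapter~1]{PP}. Define $\psi^*\in\calB$ by
\[
\psi^*((a_1,a_2),(a_{-1},a_0),(a_{-3},a_{-2}),\ldots)=\Omega_-(x_1^*)+\Omega_+(x_2^*).
\]
Fix $o\in\Sigma$. For $\omega=l_1l_2\cdots$, put
\[
\psi(\omega)=\Omega_+(x_1)+\Omega_-(x_2)+\psi^*(l_1o)+\sum_{k\ge2}\bigl(\psi^*(l_k\cdots l_1o)-\psi^*(l_k\cdots l_2o)\bigr).
\]
The $k$th term is $O(2^{-k})$ and depends only on $l_1,\ldots,l_k$, so $\psi\in\calB$. Summed over a periodic orbit, the series telescopes to $\sum_{i=1}^n\psi^*(l_il_{i-1}\cdots)$. Proposition~\ref{prop:Omega} now gives the claim.
\end{proof}

\subsection{The pressure}

Regard $\psi$ as $\R^2$-valued, and extend the Euclidean product bilinearly to $\C^2$. For $\Re s>1/2$ and $\xi\in\C^2$, put $\varphi=-s\tau+\xi\cdot\psi$ and
\[
\calL_{s,\xi}F(\omega)=\sum_{l\in\N^2}e^{\varphi(l\omega)}F(l\omega).
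\]
This is a holomorphic family of bounded operators on $\calB$. We use two standard results on summable, locally Lipschitz potentials on a countable full shift.
\begin{enumerate}
\item[(R)] For real $(s,\xi)$, the operator has a simple eigenvalue $\lambda(s,\xi)>0$ with an eigenfunction $\phi$ satisfying $\inf\phi>0$. The rest of the spectrum lies in a smaller disc. The function $\log\lambda$ is real analytic. Its gradient and Hessian are the mean and the asymptotic covariance of $(-\tau,\psi)$ for the invariant Gibbs measure $\mu$, which has full support. See~\cite[Chapter~2]{MU}.
\item[(C)] The spectral radius of $\calL_{s,\xi}$ is less than $\lambda(\Re s,\Re\xi)$, unless $\Im\varphi$ is congruent modulo $2\pi$ to a constant plus $u\circ\sigma-u$ for a continuous $u$. See~\cite[Section~2.3]{KK} and~\cite{AD}.
\end{enumerate}
By Lemma~\ref{lem:lattice}, applied to the points with $\sigma^2\omega=\omega$, the exception in (C) occurs only for real $(s,\xi)$. For real $(s,\xi)$, bounded distortion shows that
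\[
Z_n(s,\xi)=\sum_{\sigma^n\omega=\omega}e^{S_n\varphi(\omega)}
\]
is comparable to $\lambda(s,\xi)^n$.

\begin{lemma}\label{lem:pressure}
For each $\xi\in\R^2$ there is a unique $P(\xi)>1/2$ with $\lambda(P(\xi),\xi)=1$. The function $P$ is real analytic on $\R^2$ and has positive definite Hessian. Moreover, $P(2\xi)<2P(\xi)$, and $\xi\cdot\val_f(\gamma)\le P(\xi)$ for all $\gamma$.
\end{lemma}

\begin{proof}
We have $\partial_s\lambda<0$, and $\lambda\to0$ as $s\to\infty$. Since $\psi$ is bounded, $\lambda(s,\xi)\gg_\xi\zeta(2s)^2$ for $1/2<s\le1$. Thus $\lambda\to\infty$ as $s\downarrow1/2$, for every $\xi$. This gives existence and uniqueness, and analyticity follows from the implicit function theorem.

Take $s=P(\xi)$, and let $\mathcal NF=\phi^{-1}\calL_{s,\xi}(\phi F)$. The second derivative of $P$ in a direction $\theta$ is the asymptotic variance of the mean-zero function $F=\theta\cdot\psi-(\theta\cdot\nabla P(\xi))\tau$, divided by $\int\tau\,\dd\mu$. This variance equals $\int(F+u-u\circ\sigma)^2\,\dd\mu$, where $u=\sum_{k\ge1}\mathcal N^kF\in\calB$. If it vanishes, then all periodic sums of $F$ vanish, and Lemma~\ref{lem:lattice} gives $\theta=0$.

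The weights $e^{\varphi(l\omega)}\phi(l\omega)/\phi(\omega)$ sum to $1$ over $l$, and for each fixed $l$ they are bounded away from $0$. So they are all at most some $\kappa<1$. Hence $e^{S_n\varphi(\omega)}\le\kappa^n$ whenever $\sigma^n\omega=\omega$, which gives $\xi\cdot\val_f(\gamma)\le P(\xi)$. It also gives $Z_n(2s,2\xi)\le\kappa^nZ_n(s,\xi)$. Therefore $\lambda(2s,2\xi)\le\kappa$ and $P(2\xi)<2s$.
\end{proof}

\subsection{The Dirichlet series}

Put
\[
\eta(s,\xi)=\sum_{[\gamma]\in\Pi}\ell(\gamma)\,e^{-s\ell(\gamma)+\xi\cdot I_f(\gamma)}.
\]

\begin{proposition}\label{prop:eta}
The series converges absolutely for $\Re s>P(\Re\xi)$. Let $\xi_0\in\R^2$ and $s_0=P(\xi_0)$. Then $\eta$ extends holomorphically to a neighborhood of $(s_0+it,\xi_0+i\theta)$ for every $(t,\theta)\in\R^3\setminus\{0\}$. The function $\eta(s,\xi)-(s-P(\xi))^{-1}$ extends holomorphically to a neighborhood of $(s_0,\xi_0)$.
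\end{proposition}

Here $P$ is continued holomorphically near $\xi_0$. The proof is given in Appendix~\ref{app}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The function $h$}

Let $K$ be the closed convex hull of the values of $\val_f$. It is compact, since $|I_f(\gamma)|\ll N\ll\ell(\gamma)$. Put $k(\xi)=\max_{z\in K}\xi\cdot z$.

By Proposition~\ref{prop:eta}, $P(\xi)$ is the abscissa of convergence of $\eta(\cdot,\xi)$. The prime geodesic theorem therefore gives $P(0)=1$ and $P(\xi)\le k(\xi)+1$. Lemma~\ref{lem:pressure} gives $k(\xi)=k(2\xi)/2\le P(2\xi)/2<P(\xi)$. Define
\[
h(z)=\inf_{\xi\in\R^2}\bigl(P(\xi)-\xi\cdot z\bigr).
\]
This function is concave and upper semicontinuous. It takes values in $[0,1]$ on $K$ and equals $-\infty$ outside $K$.

The map $\nabla P$ is injective and open, and $h$ is finite on its image. So the image lies in the interior of $K$, which is therefore nonempty. Conversely, let $z$ be an interior point. Then $P(\xi)-\xi\cdot z>k(\xi)-\xi\cdot z\gg|\xi|$. Hence the infimum is attained at some $\xi$ with $\nabla P(\xi)=z$, and $h(z)>0$.

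Thus $\nabla P$ is an analytic diffeomorphism from $\R^2$ onto the interior of $K$. At $z=\nabla P(\xi)$ we have $\nabla h(z)=-\xi$ and $Q_z=\nabla^2P(\xi)$. Finally, $h(z)=1$ exactly when $\xi=0$ is a minimizer, that is, when $z=\nabla P(0)$.

\subsection{Local asymptotics}

Fix $z=\nabla P(\xi)$, and abbreviate $h=h(z)$, $Q=Q_z$ and $X(\gamma)=I_f(\gamma)-z\ell(\gamma)$. For a function $\Phi$ on $\R\times\R^2$, put
\[
M_{L,v}(\Phi)=\sum_{[\gamma]\in\Pi}\ell(\gamma)\,e^{-h\ell(\gamma)+\xi\cdot X(\gamma)}\,\Phi\bigl(\ell(\gamma)-L,X(\gamma)-v\bigr).
\]
We claim that, for suitable $\Phi$,
\begin{equation}\label{eq:local}
L\,M_{L,v}(\Phi)=n_Q(v/\sqrt L)\int\Phi+o(1)\qquad\text{uniformly in }v.
\end{equation}

First let $\Phi(y,X)=\iint\widehat\Phi(t,\theta)e^{-ity+i\theta\cdot X}\,\dd t\,\dd\theta$ with $\widehat\Phi\in C_c^\infty(\R^3)$. After inserting a factor $e^{-\varepsilon\ell(\gamma)}$ with $0<\varepsilon\le1$, the sum $M_{L,v}(\Phi)$ becomes
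\[
\iint\widehat\Phi(t,\theta)\,e^{itL-i\theta\cdot v}\,\eta\bigl(P(\xi)+\varepsilon+it+i\theta\cdot z,\ \xi+i\theta\bigr)\,\dd t\,\dd\theta.
\]
For small $\theta$, put
\[
E(\theta)=P(\xi+i\theta)-P(\xi)-i\theta\cdot z=-\tfrac12\theta\cdot Q\theta+O(|\theta|^3).
\]
Choose a smooth cutoff $\chi(\theta)$ that equals $1$ near $0$ and is supported where $\Re E(\theta)\le-c|\theta|^2$, for some $c>0$. By Proposition~\ref{prop:eta}, the factor $\eta(\cdots)$ differs from
\[
\frac{\chi(\theta)}{\varepsilon+it-E(\theta)}=\chi(\theta)\int_0^\infty e^{(E(\theta)-\varepsilon-it)y}\,\dd y
\]
by a function that is smooth in $(\varepsilon,t,\theta)$ up to $\varepsilon=0$. Integration by parts in $t$ shows that this difference contributes $O(L^{-2})$, uniformly in $\varepsilon$ and $v$. As $\varepsilon\to0$, the rest tends to
\[
\int_0^\infty\!\!\int\chi(\theta)\,e^{yE(\theta)-i\theta\cdot v}\,\widetilde\Phi(y-L,\theta)\,\dd\theta\,\dd y,\qquad\widetilde\Phi(y,\theta)=\int\widehat\Phi(t,\theta)e^{-ity}\,\dd t.
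\]
The function $\widetilde\Phi$ decays rapidly in $y$, uniformly in $\theta$, so the range $y<L/2$ contributes $O(L^{-2})$. In the other range, replace $(y,\theta)$ by $(L+y,\theta/\sqrt L)$. The variable $v$ occurs only in a factor of modulus one. Dominated convergence therefore gives, uniformly in $v$,
\[
\frac1L\left(\int\widetilde\Phi(y,0)\,\dd y\int e^{-\theta\cdot Q\theta/2-i\theta\cdot v/\sqrt L}\,\dd\theta+o(1)\right).
\]
Since $\int\widetilde\Phi(y,0)\,\dd y=(2\pi)^{-2}\int\Phi$, this proves \eqref{eq:local} when $\Phi\ge0$. The limit $\varepsilon\to0$ in the sum is justified by monotone convergence.

Take one such $\Phi\ge0$ that is at least $1$ on $[0,1]^3$. We obtain $M_{L,v}(\mathbf1_{[0,1]^3})\ll1/\max(1,L)$ for all real $L$ and all $v$. Hence, for every $\Phi$ and $L\ge1$,
\begin{equation}\label{eq:amalgam}
L\,M_{L,v}(|\Phi|)\ll\sum_{n\in\Z^3}(1+|n_1|)\sup_{n+[0,1]^3}|\Phi|.
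\end{equation}
This justifies $\varepsilon\to0$ without the sign condition. By density, it extends \eqref{eq:local} to all Schwartz functions. Approximation from above and below then gives \eqref{eq:local} for Riemann integrable functions of compact support. Truncating and using \eqref{eq:amalgam} once more, we obtain it for
\[
\Phi(y,X)=\mathbf1_{y\le0}\,e^{hy}\,\mathbf1_{\calD}(X)\,e^{-\xi\cdot X},\qquad\int\Phi=\frac1h\int_{\calD}e^{-\xi\cdot u}\,\dd u.
\]
The count in (c) is $e^{hL-\xi\cdot v}$ times the sum $M_{L,v}(\Phi)$ with an extra factor $1/\ell(\gamma)$. All lengths exceed $1$, and $0\le1/\ell-1/L\le(1+L-\ell)^2/L^2$ for $1\le\ell\le L$. By \eqref{eq:amalgam}, replacing this factor by $1/L$ changes the sum by $O(L^{-3})$. This proves the formula in (c) for every interior point $z$ of $K$.

Taking $v=0$ and a disc $\calD$ shows that each such $z$ is a limit of values of $\val_f$. Hence $K=K_f$.

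\subsection{The Gaussian law and large deviations}

Apply (c) at $z=\nabla P(0)$, where $\xi=0$ and $h=1$. Sum it over the $O(L)$ unit squares that approximate a rectangle dilated by $\sqrt L$. This shows that $X(\gamma)/\sqrt L$ converges in law to the density $n_{Q_z}$. By the prime geodesic theorem, $\ell(\gamma)/L\to1$ in probability, so $\sqrt L(\val_f(\gamma)-z)$ has the same limit. Comparison with \eqref{eq:Mat} gives $\nabla P(0)=\alpha_f$. This proves (a).

If $z\in E^\circ$ is an interior point of $K$, then (c) gives the lower bound $h(z)$ in (b). If $z\in E^\circ$ lies on the boundary of $K$, move it slightly towards $\alpha_f$. By concavity, this does not decrease $h$.

For the upper bound, let $z\in K$ and $\varepsilon>0$. Choose $\xi$ and a neighborhood of $z$ on which $P(\xi)-\xi\cdot z'<h(z)+\varepsilon$. Every class in $\Pi(L)$ with value in this neighborhood satisfies
\[
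1\le e^{(h(z)+2\varepsilon)(L-\ell(\gamma))}\le e^{(h(z)+2\varepsilon)L}\,e^{-(P(\xi)+\varepsilon)\ell(\gamma)+\xi\cdot I_f(\gamma)}.
\]
By Proposition~\ref{prop:eta}, there are $O(e^{(h(z)+2\varepsilon)L})$ such classes. Covering $\overline E\cap K$ by finitely many of these neighborhoods proves (b). \qed

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
An upper semicontinuous function attains its supremum on a nonempty compact set, so $\delta_f(\varepsilon)<1$. By (b), all limit points lie between $\delta_f(\varepsilon+0)$ and $\delta_f(\varepsilon)$. These agree outside a countable set, because $\delta_f$ is monotone. Since $P>1/2$, the function $h_f$ is at least $1/2$ at the constant term of $f$. Thus $h_j(744)\ge1/2$, and concavity gives $h_j(720+\varepsilon)\ge1-\varepsilon/48$ for $\varepsilon\le24$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonreal}]
The limit law in (a) gives measure zero to the real axis. Hence $\#\Pi_{\mathrm{nr}}(L)\sim\#\Pi(L)$, and (a) also holds on $\Pi_{\mathrm{nr}}(L)$. Conjugation by $\operatorname{diag}(1,-1)$ preserves $\Pi(L)$ and replaces $\val$ by its complex conjugate~\cite{Kan}. So $Q_{720}$ is diagonal.
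\end{proof}

\section{Imaginary parts of val values}\label{sec:imag}

We now apply Section~\ref{sec:decomp} to $f=j-744=q^{-1}+\sum_{n\ge1}c_nq^n$. Its coefficients are real, so $g_-=\overline{g_+}$ on $\R$, and $\Im g$ is even. Put $H=\Im G_+$ and $W(x)=H(x)+H(1/x)$. Proposition~\ref{prop:Omega} becomes
\begin{equation}\label{eq:Im}
\Im I_j(\gamma)=\sum_{k=1}^N(-1)^k\bigl(W(x_k)-W(x_k^*)\bigr).
\end{equation}

\subsection{Special values and interpolation}

\begin{lemma}\label{lem:values}
We have $W(1)=18\pi$, $W(2)=16\pi$ and $W(\infty)=5\pi$.
\end{lemma}

\begin{proof}
First, $g(0)=\pi i\alpha_f/3=-8\pi i$. By \eqref{eq:S}, $\Im g(x)+\Im g(1/x)=-8\pi$, and in particular $\Im g(1)=-4\pi$. For real $u$, the Fourier expansion of the cotangent gives
\[
\sum_{m\in\Z}g(u+m)=\int_{\calA}f(z)\,\pi\cot\pi(z-u)\,\dd z=2\pi i\,e^{-2\pi iu}.
\]
Taking imaginary parts at $u=0$ gives $-8\pi+2H(0)=2\pi$. Hence $W(\infty)=H(0)=5\pi$ and $H(1)=H(0)-\Im g(1)=9\pi$, so $W(1)=18\pi$. At $u=1/2$ we get $H(1/2)=-\pi-\Im g(1/2)$. Since $H(2)=9\pi-\Im g(2)$, it follows that $W(2)=16\pi$.
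\end{proof}

Put
\[
r(x)=\frac x{x^2+x+1},\qquad R(s)=\frac{s^2}{s^2+3s+3}=1-3r(1+s),\qquad U(s)=W(1)-W(1+s).
\]
The function $r$ maps $[1,\infty]$ decreasingly onto $[0,1/3]$, with $r(2)=2/7$. We have $|r'|<0.062$ on $[1,\infty)$, and $|r'|$ is decreasing on $[2,\infty)$. Define $w$ by $W(x)=w(r(x))$.

\begin{lemma}\label{lem:W}
We have $104+66r\le w'(r)\le132$ on $[0,2/7]$, and $129\le w'(r)\le135$ on $[2/7,1/3]$. Moreover, for $0\le s\le1$ and $x\ge1$,
\[
0\le U(s)-14\pi R(s)\le0.033,\qquad U(1/x)\le\frac{15}{x(x+1)},\qquad-8.4\le W'(x)\le0.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:G}, with $x\ge0$, rotate the contour upwards for $f-q^{-1}$ and downwards for $q^{-1}$. This gives $G_+(x)=\int^*(z-x)^{-1}$, where
\[
\int^*F=\int_\rho^{\rho+i\infty}(f-q^{-1})F\,\dd z+\int_\rho^{\rho-i\infty}q^{-1}F\,\dd z.
\]
With $\beta=z+1+1/z$ and $r=r(x)$, we have
\[
\frac1{z-x}+\frac1{z-1/x}=\frac1z-\frac{r\beta'}{1-\beta r},\qquad\text{so}\qquad w(r)=5\pi-\Im\int^*\frac{r\beta'}{1-\beta r}.
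\]
By Lemma~\ref{lem:values}, the quadratic polynomial that interpolates $w$ at $0$, $r_1=2/7$ and $r_2=1/3$ is
\[
w_0(r)=5\pi+\frac\pi2(71r+21r^2).
\]
Interpolating under the integral sign gives
\begin{equation}\label{eq:error}
w(r)-w_0(r)=-\Im\int^*\frac{\beta^2\beta'\,r(r-r_1)(r-r_2)}{(1-\beta r_1)(1-\beta r_2)(1-\beta r)}.
\end{equation}

Write $z=\rho+it$ and $d=t(t+\sqrt3)$. Then $|z|^2=1+d\ge1/4$ and $\beta=-d/z$, and
\[
|\beta'|^2=1+\frac2{1+d},\qquad|1-\beta r|^2=1-\frac{dr(1-dr)}{1+d}.
\]
For $0\le r\le1/3$, the last quantity is at least $1$ if $d\le0$. It is at least $8/9$ if $d\ge0$, because $1+d\ge1+3dr\ge9dr(1-dr)$. Also $|\beta|^2\le3t^2$ for $t\ge0$, and $|\beta|^2\le4t^2$ for $t\le0$. Hence
\[
|\beta|^2|\beta'|\max_{0\le r\le1/3}|1-\beta r|^{-4}\le\begin{cases}6.58\,t^2&(t\ge0),\\12\,t^2&(t\le0).\end{cases}
\]
Put $b_n=c_ne^{-\pi\sqrt3n}$. The $c_n$ are positive, so
\[
j(i\sqrt3/2)=j(2i/\sqrt3)\le e^{4\pi/\sqrt3}+j(i)-e^{2\pi}<2608.1.
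\]
Therefore $\sum b_n<1634$. Since $b_1<854$, we get $\sum b_n/n^3<952$. Also $e^{\pi\sqrt3}<231$, and
\[
\frac{6.58\cdot952+12\cdot231}{4\pi^3}<73.
\]
As $\int_0^\infty t^2e^{-2\pi nt}\,\dd t=1/(4\pi^3n^3)$, formula \eqref{eq:error} and its derivative give
\begin{align*}
|w-w_0|&\le73\,r\,|r-r_1||r-r_2|,\\
|w'-w_0'|&\le73\bigl(|r-r_1||r-r_2|+r|2r-r_1-r_2|\bigr).
\end{align*}
The last bound equals $73(2/21-r^2)$ on $[0,r_1]$, and it is less than $1.21$ on $[r_1,r_2]$. Together with $w_0'=\pi(35.5+21r)$, this proves the bounds for $w'$.

For $r=r(1+s)\in[r_1,r_2]$, we have
\[
U(s)-14\pi R(s)=10.5\pi\,(r-r_1)(r_2-r)-(w-w_0)(r).
\]
This lies between $0$ and $(10.5\pi+73/3)/42^2<0.033$. Finally, $0<w'\le135$ gives $U(1/x)\le45R(1/x)\le15/(x(x+1))$ and the bounds for $W'$.
\end{proof}

\subsection{An inequality for a single digit}

We compare each term of \eqref{eq:Im} with its share of the length, up to terms that cancel around the cycle. This is the method of sub-actions from ergodic optimization~\cite{Jen}. A matching of neighboring terms in the same spirit is used for the real part in~\cite{BHI2}. On $[0,1]$, define
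\[
B(m)=\min(11.3\,m,\ 6.06),\qquad A(p)=\log(1+p)-U(p)+B\Bigl(\frac1{1+p}\Bigr)-6.06.
\]

\begin{proposition}\label{prop:digit}
There is $\delta>0$ such that, for all $b\in\N$ and $m,p\in[0,1]$,
\begin{multline*}
\Delta:=W(b+m)-W(b+p)-\log\bigl((b+m)(b+p)\bigr)\\
+A(p)-A\Bigl(\frac1{b+m}\Bigr)+B(m)-B\Bigl(\frac1{b+p}\Bigr)\le-\delta.
\end{multline*}
\end{proposition}

\begin{proof}
By compactness, it suffices to show that $\Delta<0$ for each $b$, with a uniform bound for $b\ge14$.

\emph{The case $b=1$.} The terms involving $p$ cancel, and
\[
\Delta=D(m)+B(m)-B\Bigl(\frac{1+m}{2+m}\Bigr),\qquad D(m)=U\Bigl(\frac1{1+m}\Bigr)-U(m)-\log(2+m).
\]
We have $R(1/(1+m))-R(m)=3p_1/p_2$, where
\[
p_1=(1+m)^2(1-m-m^2),\qquad p_2=21+48m+43m^2+18m^3+3m^4.
\]
Let $m\le0.54$. Then $p_1>0$ and $\log(2+m)\ge0.693+0.44m$. Since $42\pi<132$, Lemma~\ref{lem:W} gives
\[
D(m)+11.3m\le132\,p_1/p_2-0.66+10.86m.
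\]
With $t=1/2-m\in[-0.04,0.5]$, expansion gives
\begin{gather*}
\begin{split}
&(6.72-10.86m)p_2-132p_1\\
&\qquad=0.811875+0.17625t+0.945t^2+118.11t^3-124.77t^4+32.58t^5>0,
\end{split}\\
\begin{split}
&(6.31-8.06m-1.5m^2)p_2-132p_1\\
&\qquad=0.51+1.62m+116.95m^2+91m^3-58.65m^4-51.18m^5-4.5m^6>0.
\end{split}
\end{gather*}
The first inequality shows that $D(m)+11.3m<6.06$. The second shows that
\[
D(m)+11.3m<5.65+2.8m-1.5m^2\le11.3\,\frac{1+m}{2+m}.
\]
Hence $\Delta<0$ for $m\le0.54$. For $m\ge0.54$, both values of $B$ equal $6.06$, and $D$ is decreasing. So $\Delta<0$ there too.

\emph{Reduction for $b\ge2$.} For $x\ge2$ we have $A(1/x)=\log(1+1/x)-U(1/x)$ and $B(1/x)=11.3/x$. Also $A(p)\le\log(1+p)-14\pi R(p)$. Hence $\Delta\le X(b+m)+B(m)+Y(p)$, where
\begin{align*}
X(x)&=W(x)+U(1/x)-\log(x+1),\\
Y(p)&=-W(b+p)-14\pi R(p)+\log\frac{1+p}{b+p}-\frac{11.3}{b+p}.
\end{align*}
For $x\ge2$ we have $0\ge X'(x)\ge-8.4\cdot\frac54-\frac13>-11.3$. So $X(b+m)+B(m)$ is largest at $m=6.06/11.3>0.536$. From now on put $x=b+0.536$. Then
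\begin{equation}\label{eq:reduction}
\Delta\le6.06+W(x)+\frac{15}{x(x+1)}-\log(x+1)+Y(p).
\end{equation}

\emph{The case $b=2$.} On $[r(3),r(2)]$ we have $w'\ge119$, and $14\pi R'<42\pi\cdot0.062<8.2$. Therefore
\[
Y'(p)\ge119\,|r'(2+p)|+\frac1{(1+p)(2+p)}+\frac{11.3}{(2+p)^2}-8.2.
\]
The right-hand side is decreasing. It is positive at $p=1/2$ and exceeds $-1.2$ at $p=1$. Hence $Y(p)\le Y(1)+0.6$, and \eqref{eq:reduction} gives
\begin{align*}
\Delta&\le6.66+132\bigl(r(x)-r(3)\bigr)+\frac{15}{x(x+1)}-2\pi-\log\frac{3(x+1)}2-\frac{11.3}3\\
&\le6.66+3.13+1.68-6.28-1.66-3.76<0.
\end{align*}

\emph{The case $b\ge3$.} Put
\[
\lambda_b=132\,\frac{b^2-1}{(b^2+b+1)^2}+1-\frac1b+\frac{11.3}{b^2}<\frac{14\pi}4.
\]
Using $R(p)\ge p^2/(3+4p)$, and then the arithmetic-geometric mean inequality in the variable $3+4p$, we obtain
\[
Y(p)-Y(0)\le\lambda_bp-\frac{14\pi p^2}{3+4p}\le\frac3{16}\Bigl(\sqrt{14\pi}-\sqrt{14\pi-4\lambda_b}\Bigr)^2=:\mu_b.
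\]
By \eqref{eq:reduction} and Lemma~\ref{lem:W}, $\Delta\le6.06+E_1-E_2-E_3$, where
\[
E_1=\frac{15}{x(x+1)}+\mu_b,\quad E_2=\bigl(104+66r(x)\bigr)\bigl(r(b)-r(x)\bigr),\quad E_3=\log\bigl(b(x+1)\bigr)+\frac{11.3}b.
\]
These elementary expressions satisfy the following bounds.
\[
\begin{array}{c|ccccccccccc}
b&3&4&5&6&7&8&9&10&11&12&13\\\hline
E_1\le&2.95&1.46&0.87&0.58&0.42&0.32&0.26&0.21&0.18&0.15&0.13\\
E_2\ge&2.73&1.93&1.41&1.06&0.83&0.66&0.54&0.45&0.38&0.32&0.28\\
E_3\ge&6.37&5.92&5.74&5.69&5.70&5.74&5.80&5.87&5.95&6.03&6.11
\end{array}
\]
In every column, $E_2+E_3-E_1\ge6.08$. For $b\ge14$ we have $\lambda_b<1.64$, so $E_1<0.117$. In this range $E_2>0$, and $E_3$ is increasing and exceeds $6.189$. Thus $\Delta<-0.01$ for all $b\ge3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Kaneko}}

Apply Proposition~\ref{prop:digit} with $b=a_k$. Take $(m_k,p_k)=(u_k,y_k)$ for even $k$, and $(m_k,p_k)=(y_k,u_k)$ for odd $k$. For even $k$ we then have
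\[
p_k=\frac1{a_{k-1}+m_{k-1}},\quad p_{k-1}=\frac1{a_k+m_k},\quad m_k=\frac1{a_{k+1}+p_{k+1}},\quad m_{k+1}=\frac1{a_k+p_k}.
\]
So all terms involving $A$ and $B$ cancel in the sum over $k$. By \eqref{eq:length} and \eqref{eq:Im}, we get $\Im I_j(\gamma)\le\ell(\gamma)-\delta N$. Shifting the digits by one place preserves the length and changes the sign of \eqref{eq:Im}. Hence $|\Im I_j(\gamma)|\le\ell(\gamma)-\delta N$. Since also $|\Im I_j(\gamma)|\le8.4N$, we conclude that
\[
|\Im\val(\gamma)|\le(1+\delta/8.4)^{-1}<1.
\]

For the lower bound, take the digits $(1,1,1,1,10,10)$. Then $x_k^*=x_{5-k}$, $\ell(\gamma)<12.7$, and
\[
(x_1,\ldots,x_6)\approx(1.65634,\ 1.52360,\ 1.90986,\ 1.09907,\ 10.09431,\ 10.60374).
\]
We have $r(x_2)-r(x_1)+r(x_4)-r(x_3)>0.0488$ and $r(x_5)-r(x_6)<0.0039$. Lemma~\ref{lem:W} gives
\[
\Im I_j(\gamma)=2\sum_{k=1}^6(-1)^kW(x_k)>2(129\cdot0.0488-132\cdot0.0039)>11.5>0.9\,\ell(\gamma).
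\]
This completes the proof. \qed

\appendix
\section{Proof of Proposition~\ref{prop:eta}}\label{app}

Write $z_\gamma=e^{-s\ell(\gamma)+\xi\cdot I_f(\gamma)}$. For $\Re s>P(\Re\xi)$ we have $\lambda(\Re s,\Re\xi)<1$. So both sides of
\begin{equation}\label{eq:zeta}
\sum_{n\ge1}\frac{Z_n(s,\xi)}n=\sum_{[\gamma]\in\Pi}z_\gamma+\sum_{[\gamma]\in\Pi}\sum_{k\ge2}\frac{z_\gamma^k}k
\end{equation}
converge absolutely, and $\eta=-\partial_s\sum z_\gamma$. Work in a small neighborhood of a point with real part $(s_0,\xi_0)$. Since $P(2\xi_0)<2s_0$, Lemma~\ref{lem:pressure} shows that $|z_\gamma|$ is bounded away from $1$ there, and $\sum|z_\gamma|^2$ converges uniformly. So the double sum in \eqref{eq:zeta} is holomorphic.

To estimate $Z_n$, we adapt an argument of Ruelle~\cite{Rue}. Write $\calL=\calL_{s,\xi}$. For a word $w$ of $m$ letters, put $F_w(\omega)=e^{S_m\varphi(w\omega)}$, so that $\sum_lF_{wl}=\calL F_w$. By bounded distortion, in a small enough neighborhood,
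\[
\sum_{|w|=m}\|F_w\|\ll\calL^m_{\Re s,\Re\xi}1(o)\ll1.1^m.
\]
Let $w^\infty$ be the periodic repetition of $w$, and let $w'$ be $w$ without its last letter. Define $\delta_w(F)=F(w^\infty)-F(w'^\infty)$, omitting the second term when $m=1$. Then $\|\delta_w\|\ll2^{-m}$. Since $Z_n=\sum_{|w|=n}F_w(w^\infty)$, telescoping gives
\begin{equation}\label{eq:Ruelle}
Z_n=\sum_{m=1}^n\sum_{|w|=m}\delta_w(\calL^{n-m}F_w).
\end{equation}

Near a nonreal point, (C) gives $\|\calL^k\|\ll\varrho^k$ uniformly, for some $\varrho\in(0.6,1)$. Then \eqref{eq:Ruelle} yields $Z_n\ll\sum_m\varrho^{n-m}0.55^m\ll\varrho^n$. So the left-hand side of \eqref{eq:zeta} is holomorphic there.

Near $(s_0,\xi_0)$, (R) and analytic perturbation theory give
\[
\calL^kF=\lambda^k\nu(F)\phi+O(\varrho^k\|F\|),
\]
where $\lambda$ is holomorphic, $\calL\phi=\lambda\phi$, $\nu\circ\calL=\lambda\nu$ and $\nu(\phi)=1$. The error term again contributes $O(\varrho^n)$ to \eqref{eq:Ruelle}. Since $\sum_l\nu(F_{wl})=\lambda\nu(F_w)$, the main term telescopes to $\sum_{|w|=n}\nu(F_w)\phi(w^\infty)$.

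Now $\calL^n\phi=\sum_{|w|=n}F_w\,\phi(w\,\cdot)$, and $\|\phi(w\,\cdot)-\phi(w^\infty)\|\ll2^{-n}$. So the main term is $\nu(\calL^n\phi)+O(0.55^n)$, and $Z_n=\lambda^n+O(\varrho^n)$. Thus $\sum z_\gamma+\log(1-\lambda)$ is holomorphic near $(s_0,\xi_0)$. Since $\partial_s\lambda\ne0$, the function $1-\lambda$ is $s-P(\xi)$ times a nonvanishing holomorphic function. Differentiating in $s$ completes the proof. \qed

\end{document}
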